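\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Invariant algebraic sets in the planar $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any $n\geq 3$ and any positive masses, no reduced integral manifold of the planar $n$-body problem contains an invariant algebraic hypersurface. For three bodies with nonzero energy, the collinear and isosceles problems are shown to be the only invariant algebraic sets of codimension two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the algebraic constraints that can persist along solutions of the Newtonian $n$-body problem in the plane. Fix positive masses and let $M_{h,c}$ be the set of states with center of mass at rest at the origin, energy $h$, and angular momentum $c$. Its dimension is $4n-6$. For three bodies, the known invariant algebraic subsets come from the collinear, isosceles, and homographic motions. Problem 3 in the list of Albouy, Cabral, and Santos \cite{acs} asks whether the three-body problem has any others.

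We answer the planar version of this question in codimension one and, if $h\neq0$, in codimension two. All sets are taken to be stable under rotations, so the statements concern the reduced problem. In codimension one we treat any number of bodies: there is no invariant algebraic hypersurface in $M_{h,c}$, whatever $n\geq3$, $h$, $c$, and the masses may be. For three bodies and $h\neq 0$, any further invariant algebraic set must be a curve or a surface in the five-dimensional reduced manifold. We do not decide whether such curves or surfaces exist. Codimension two at $h=0$ and the spatial problem also remain open.

In outline, the argument runs as follows. Suppose first that the invariant variety $W$ places no restriction on the configuration. Rescale it so that the gravitational constant $g$ tends to zero. The limit contains a variety $V$ made of uniform rectilinear motions. In complex time, the distances along such a motion have branch points, and continuing the true solutions around them gives maps close to the identity that preserve the rescaled copies of $W$. The leading terms of these maps are therefore tangent to $V$. The terms of order $g$ move the positions and those of order $g^2$ move the velocities. Together they provide more tangent directions than the dimension of $V$ allows.

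Two technical problems arise. The motions in $V$ are not ours to choose, and they may be degenerate: branch points may coincide or lie at infinity. Moreover, the terms of order $g^2$ are in general elliptic integrals. We shall use the terms of order $g$ to bring two branch points together, so that these integrals become residues. Varieties that do restrict the configuration are handled separately, by real differential geometry.

The closest earlier results concern first integrals. Bruns \cite{bruns} proved that the algebraic first integrals are functions of the classical ones; see Julliard-Tosel \cite{jt} for a complete proof and generalizations. Meromorphic non-integrability is due to Tsygvintsev \cite{ts} for three bodies and to Combot \cite{combot} for $n$ bodies in the plane. Maciejewski, Przybylska, and Combot \cite{mpc} proved non-integrability on each level with $(h,c)\neq(0,0)$. These theorems exclude families of invariant sets that fill the space, but they leave room for an isolated one. Individual invariant sets have been studied for particular constraints, such as an isosceles shape \cite[\S389]{wintner} or a constant moment of inertia \cite{moeckel}. Here the constraint is arbitrary.

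Several of our tools are borrowed. The passage to large velocities goes back to Bruns, and the use of branching in complex time follows Ziglin \cite{ziglin}. Obtaining flows by iterating holonomy maps near the identity is a technique from the theory of holomorphic foliations \cite{nakai,lr}.

In \S\ref{sec:nbody} we fix the notation for the complexified problem, and in \S\ref{sec:basic} we collect the facts needed about invariant varieties. The rescaling and the computation of the holonomy occupy \S\ref{sec:main}, which ends with the main result, Theorem \ref{main}. Consequences for first integrals, stability criteria, and individual solutions are drawn in \S\ref{sec:cons}.

\section{The planar $n$-body problem}\label{sec:nbody}

The material in this section is standard. We use isotropic coordinates as in \cite{ak} and adjoin the mutual distances as in \cite{mpc}.

\subsection{The complex phase space}
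Let $m_1,\dots,m_n>0$, $n\geq3$, and $m=\sum m_i$. On $E=\{a\in\C^n\mid\sum m_ia_i=0\}$ we have the nondegenerate bilinear form
\[
\langle a,b\rangle=\sum_i m_ia_ib_i=\frac1m\sum_{i<j}m_im_ja_{ij}b_{ij},\qquad a_{ij}:=a_i-a_j.
\]
A configuration is a point $q=(z,w)$ of $Q=E\times E$, the $i$-th body being at $q_i=(z_i,w_i)$. It is real if $w=\bar z$. Velocities are written $v=(\dot z,\dot w)\in Q$. A pair of bodies $e=ij$ is called an {\bfi edge}, and $s_e=z_ew_e$ is its squared length. The phase space is
\[
P=\{(q,r,v)\mid r_e^2=s_e\neq0\text{ for every edge }e\}.
\]
A point of $P$ is {\bfi physical} if $q$ and $v$ are real and all $r_e>0$. Newton's equations with gravitational constant $g$,
\begin{equation}\label{newton}
\ddot q=gF,\qquad F_i=-\sum_{j\neq i}m_j\frac{q_{ij}}{r_{ij}^3}
=-\sum_{j\neq i}m_j\Big(\frac1{w_{ij}r_{ij}},\frac1{z_{ij}r_{ij}}\Big),
\end{equation}
define an algebraic vector field $X_g$ on $P$. Put
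\[
I=\langle z,w\rangle,\quad K=\tfrac12\langle\dot z,\dot w\rangle,\quad
U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\quad
J=\langle z,\dot w\rangle-\langle w,\dot z\rangle .
\]
For $h,c\in\R$, let $\mathcal M_{h,c}\subset P$ be given by $K-U=h$, $J=-2\mathrm ic$. Its physical points form $M_{h,c}$. It is irreducible, of dimension $4n-6$ \cite[\S2]{mpc}.

\subsection{Symmetries}
The rotations $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$, $\lambda\in\C^*$, and the exchange of $z$ with $w$ preserve \eqref{newton}. For $\lambda,\mu\in\C^*$, the map
\begin{equation}\label{scaling}
(q,r,v)\mapsto(\lambda q,\lambda r,\mu v)
\end{equation}
takes orbits of $X_1$ to orbits of $X_g$ with $g=\lambda\mu^2$.

\subsection{Shape space}\label{shape}
For $n=3$, the Hopf map identifies real configurations modulo rotations with points $x\in\R^3$; see \cite{montgomery}. We normalize it by $\rho:=|x|=I$. Then
\[
s_e=\kappa_e(\rho-\ell_e\cdot x),\qquad \kappa_{ij}=\tfrac12(m_i^{-1}+m_j^{-1}),
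\]
where the $\ell_e$ are three pairwise non-parallel unit vectors in the plane of collinear configurations. Let $T=h+U-c^2/(2\rho)$ be the energy minus the amended potential. Routh reduction \cite{marsden} gives
\begin{equation}\label{reduced}
|\dot x|^2=8\rho T,\qquad
\frac{d}{dt}\frac{\dot x}{4\rho}=\nabla T-\frac{T}{\rho}\nabla\rho\pm\frac{c}{2\rho^3}\,\dot x\times x,
\end{equation}
the sign depending on the orientation of $\R^3$.

\section{Some basic facts about invariant varieties}\label{sec:basic}

\subsection{Real and dominant varieties}
A subset of $M_{h,c}$ is {\bfi invariant} if it is a union of orbits and is stable under rotations. A closed subvariety of $P$ is {\bfi invariant} if its ideal is preserved by $X_1$ and by the generator of rotations. The Zariski closure of an invariant set is invariant, and so are the irreducible components of an invariant variety.

An irreducible variety $W\subset P$ is {\bfi real} if its physical points are Zariski dense in it. It is {\bfi dominant} if its image under $(q,r,v)\mapsto q$ is Zariski dense in $Q$. The components of the Zariski closure of a set of physical points are real, and a semialgebraic set has the same dimension as its Zariski closure \cite[\S2.8]{bcr}. The word \emph{generic} will mean outside a proper closed subvariety.

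\subsection{Holonomy near free motion}
Let $\mathcal W\subset P\times\C$ be a closed irreducible variety on which the last coordinate $g$ is not constant and to which $X_g$ is tangent. Its {\bfi special fiber} $\mathcal W_0=\mathcal W\cap\{g=0\}$ has pure dimension $\dim\mathcal W-1$.

Let $p=(q,r,v)\in\mathcal W_0$. Consider a loop $\gamma$ in the $t$-plane, based at $0$, along which no $s_e(q+tv)$ vanishes and every $r_e$ returns to its initial value. For $y$ near $p$ and $g$ small, the solution of $X_g$ starting at $y$ can be continued along $\gamma$. Its end point $\Phi_g(y)$ is holomorphic in $(y,g)$. In the local coordinates $(q,v)$,
\begin{equation}\label{first}
\Phi_g(y)=y+g\Big(-\int_\gamma tF\,dt,\ \int_\gamma F\,dt\Big)+O(g^2),
\end{equation}
where $F$ is evaluated along the free motion starting at $y$.

\begin{lemma}\label{tangent}
Suppose that $\Phi_g=\mathrm{id}+g^kY+O(g^{k+1})$ on a neighborhood of $p$ in $P$, with $k\geq1$. Then $Y(p)$ belongs to the Zariski tangent space of every irreducible component $V$ of $\mathcal W_0$ through $p$.
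\end{lemma}

\begin{proof}
Take $y\in V$ near $p$ and on no other component. Since $g$ is an open map on $\mathcal W$, there are points $(y_\nu,g_\nu)\in\mathcal W$ with $g_\nu>0$ that tend to $(y,0)$. Fix a small $s\geq0$ and apply $\Phi_{g_\nu}$ to $y_\nu$ exactly $\lfloor s/g_\nu^k\rfloor$ times. We remain in $\mathcal W$. This iteration is Euler's scheme for $Y$ with step $g_\nu^k$ and error $o(g_\nu^k)$ per step, so it converges to $\exp(sY)y$. Hence $\exp(sY)y$ lies in $\mathcal W_0$, and thus in $V$ for small $s$. Consequently $(Y\varphi)(y)=0$ for each regular function $\varphi$ vanishing on $V$. Now let $y$ tend to $p$.
\end{proof}

\section{Invariant varieties of small codimension}\label{sec:main}

\subsection{The rescaled variety}
We begin by attaching a variety of free motions to a dominant invariant variety.

\begin{proposition}\label{limit}
Let $W\subset\mathcal M_{h,c}$ be irreducible, invariant, and dominant. Assume that either
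\begin{enumerate}
\item[\textbf{(a)}] $\dim W>2n-2$, or
\item[\textbf{(b)}] $\dim W=2n-2$ and $h\neq0$.
\end{enumerate}
Then there are a family $\mathcal W$ as above and a dominant component $V$ of $\mathcal W_0$ on which $J=0$ and $v\not\equiv0$. It is stable under the free flow, rotations, and $v\mapsto\mu v$. In case \textbf{(a)}, $\dim V=\dim W$ and $K=0$ on $V$. In case \textbf{(b)}, $\dim V=2n-1$ and $V$ is also stable under dilations of $(q,r)$.
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the closure of the set of points $(\lambda q,\lambda r,\mu v,\lambda\mu^2)$ with $(q,r,v)\in W$ and $\mu\in\C^*$, where $\lambda=1$ in case (a) and $\lambda\in\C^*$ in case (b). By \eqref{scaling}, $X_g$ is tangent to $\mathcal W$. The symmetries in the statement preserve $\mathcal W_0$ and, by connectedness, each of its components.

(a) Here $\dim\mathcal W=\dim W+1$. On $\mathcal W$ we have $K=g(h+U)$ and $J^2=-4c^2g$, so $K=J=0$ on $\mathcal W_0$. Over a generic $q$, the fiber of $W$ is an affine variety of positive dimension, hence unbounded. Taking $\mu=1/\|v\|\to0$ gives a point of $\mathcal W_0$ over $q$ with nonzero velocity. Some component contains such points for a Zariski dense set of $q$.

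(b) Here $\dim\mathcal W_0\leq2n-1$. For generic $q$ and all large $R$, there is a point of $W$ with configuration $Rq$ and some velocity $v_R$. Since $K(v_R)\to h\neq0$, the norms $\|v_R\|$ stay away from zero. Take $\lambda=1/R$ and $\mu=1/\|v_R\|$. Then $g\to0$ and $J=-2\mathrm ic\lambda\mu\to0$. So $\mathcal W_0\cap\{J=0\}$ has a dominant component $V$ with $v\not\equiv0$. Being stable under $v\mapsto\mu v$, it has dimension at least $2n-1$. It is therefore a component of $\mathcal W_0$.
\end{proof}

From now on $V$ is as in Proposition \ref{limit}, and $N\subset Q$ is the Zariski closure of its set of velocities. For $v\neq0$, the hyperplane $Q_v=\{q\mid J(q,v)=0\}$ has dimension $2n-3$. At a generic point $p=(q,r,v)$ of $V$, the space
\[
L_p=\{u\in Q\mid(u,0)\in T_pV\}\subset Q_v
\]
has dimension $\dim V-\dim N$. It contains $v$, and in case (b) also $q$. We call $V$ {\bfi saturated} if $\dim V-\dim N=2n-3$.

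If $V$ is saturated, it has a point over every $(q,v)$ with $v\in N\setminus\{0\}$, $q\in Q_v$, and all $s_e\neq0$. Indeed, these pairs form an irreducible variety of dimension $\dim V$, and the image of $V$ under the finite map $(q,r,v)\mapsto(q,v)$ is closed in the region where all $s_e\ne0$.

\subsection{Holonomy of first order}
Put $\alpha_e=\dot z_e/z_e$ and $\beta_e=\dot w_e/w_e$, so that
\[
s_e(q+tv)=s_e(q)(1+\alpha_et)(1+\beta_et).
\]
An edge is {\bfi null} if $\dot z_e\dot w_e=0$. Two non-null edges $e,f$ are {\bfi resonant} if the product of the corresponding polynomials is a square in $\C[t]$, that is, if
\begin{equation}\label{resonance}
\{\alpha_e,\beta_e\}=\{\alpha_f,\beta_f\}\qquad\text{or}\qquad
(\alpha_e=\beta_e\ \text{ and }\ \alpha_f=\beta_f).
\end{equation}
This is an equivalence relation. For $e=ij$, let $\tau_e\in Q$ have the components $v_{ij}/m_i$ at body $i$, $-v_{ij}/m_j$ at body $j$, and zero elsewhere. Then
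\begin{equation}\label{sumtau}
mv=\sum_{i<j}m_im_j\tau_{ij}.
\end{equation}
If $\dot z$ and $\dot w$ are linearly independent, the $\tau_e$ span $Q_v$. To see this, note first that they lie in $Q_v$. Choose three bodies whose velocities are not collinear and take the three edges between them. Join each further body to these three by two edges with independent $v_e$. The resulting $2n-3$ vectors $\tau_e$ are independent.

\begin{lemma}\label{translations}
Let $p$ be a generic point of $V$ and let $\sigma_e=\lim r_e/t$ along a fixed path to $t=\infty$. For each resonance class $C$,
\[
\sum_{e=ij\in C}m_im_j\sigma_e^{-3}\tau_e\in L_p.
\]
In particular, $\tau_e\in L_p$ if $e$ is not null and is resonant with no other edge.
\end{lemma}

\begin{proof}
Let $\delta$ be any loop at $0$ avoiding the zeros of all $s_e(q+tv)$. It multiplies $r_e$ by a sign $\chi_e(\delta)$. Define $\gamma$ by following $\delta$, going along the fixed path to a large circle, running twice around the circle, and returning the same way. Only the circle contributes to \eqref{first}.

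The force due to a null edge is either constant or changes sign after one turn, so it contributes nothing. For a non-null edge we have $q_e/r_e^3=\chi_e(\delta)\sigma_e^{-3}v_e\,t^{-2}+O(t^{-3})$ near infinity. Lemma \ref{tangent} with $k=1$ gives
\[
4\pi\mathrm i\sum_{e=ij\text{ non-null}}\chi_e(\delta)\,m_im_j\sigma_e^{-3}\tau_e\in L_p.
\]
The characters $\chi_e$ and $\chi_f$ agree exactly when $e$ and $f$ are resonant. Since distinct characters are linearly independent, the lemma follows.
\end{proof}

\subsection{Holonomy of second order}
Let $i,j,k$ be distinct and put $e=ik$, $f=jk$. Consider a free motion in $V$ and a closed Jordan domain $\Delta$ in the $t$-plane. Assume that $s_e$ and $s_f$ each have exactly one zero in $\Delta$, which is simple and interior, and that no other squared length vanishes in $\Delta$. The two zeros $t_e,t_f$ may coincide. Base the motion at a point of $\partial\Delta$ and let $\gamma$ be $\partial\Delta$ traversed twice.

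One turn changes the signs of $r_e$ and $r_f$, while the other distances are holomorphic in $\Delta$. So both integrals in \eqref{first} vanish, for this motion and all nearby ones. Lemma \ref{tangent} therefore applies to the term of order $g^2$. Its velocity component is
\[
\int_\gamma \mathbf dF\cdot q^{(1)}\,dt,
\]
where $q^{(1)}$ is the first order correction to the free motion, $\ddot q^{(1)}=F$.

Write $q^{(1)}=u^e+u^f+u^0$. Here $u^e$ is the second primitive of the force due to $e$ that has the form $(t-t_e)^{1/2}$ times a holomorphic function on $\Delta$. The term $u^f$ is defined likewise, and $u^0$ is holomorphic. A displacement $(\zeta,\eta)$ of $q_e$ changes the part of $F_i$ due to $e$ by
\begin{equation}\label{variation}
\frac{m_k}{2r_e}\left(\frac1{w_e}\Big(\frac{\zeta}{z_e}+\frac{3\eta}{w_e}\Big),\
\frac1{z_e}\Big(\frac{3\zeta}{z_e}+\frac{\eta}{w_e}\Big)\right).
\end{equation}

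\begin{lemma}\label{second}
The space $T_vN$ contains the following vector $D$. Its component $D_i$ is the integral over $\partial\Delta$ of \eqref{variation}, where $(\zeta,\eta)$ is the solution of
\begin{equation}\label{forced}
\ddot\zeta=-\frac{m_j}{w_fr_f},\qquad\ddot\eta=-\frac{m_j}{z_fr_f}
\end{equation}
that changes sign around $t_f$. The component $D_j$ is obtained by exchanging $i$ with $j$. Finally, $m_kD_k=-m_iD_i-m_jD_j$, and all other components vanish.
\end{lemma}

\begin{proof}
Expand $\mathbf dF\cdot q^{(1)}$ by edges and by the three parts of $q^{(1)}$. An edge other than $e,f$ gives a holomorphic term with $u^0$, and terms that change sign after one turn with $u^e$ and $u^f$. The edges $e,f$ give terms that change sign with $u^0$. All of these integrate to zero over $\gamma$.

Next we combine $e$ with $u^e$. By symmetry we may assume that $t_e=0$, $w_e=\dot w_et$, and $1/r_e=at^{-1/2}(1+O(t))$. With $A=(m_i+m_k)a$, the displacement of $q_e$ is
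\[
\zeta=\frac{4A}{\dot w_e}t^{1/2}+O(t^{3/2}),\qquad
\eta=-\frac{4A}{3z_e(0)}t^{3/2}+O(t^{5/2}).
\]
Thus $\zeta/z_e+3\eta/w_e=O(t^{3/2})$, and both components of \eqref{variation} are holomorphic in $\Delta$. The same holds for $f$ with $u^f$.

There remain $e$ with $u^f$ and $f$ with $u^e$. These terms are single-valued along $\partial\Delta$, and the displacement of $q_e$ caused by $u^f$ solves \eqref{forced}. Their integral over $\gamma$ is $2D$.
\end{proof}

When the two zeros coincide, $D$ can be evaluated.

\begin{proposition}\label{residue}
Let $V$ be saturated and let $v\in N$ satisfy $\dot w_e\neq0$ and $\dot z_f\neq0$, where $e=ik$, $f=jk$. Suppose that $q\in Q_v$ has $w_e=z_f=0$, all other differences $z_{ab},w_{ab}$ being nonzero. Put $\alpha=\dot z_e/z_e$ and $\beta=\dot w_f/w_f$. Then $T_vN$ contains the vector $D=(D^z,D^w)$ determined by
\begin{equation}\label{D}
\langle D^z,a\rangle=(\beta-3\alpha)\frac{a_e}{\dot w_e}+\frac{2a_f}{w_f},\qquad
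\langle D^w,a\rangle=\frac{2a_e}{z_e}+(\alpha-3\beta)\frac{a_f}{\dot z_f}\qquad(a\in E).
\end{equation}
\end{proposition}

\begin{proof}
The line $q+tv$ lies in $Q_v$, so for small $t\neq0$ it lifts to $V$. Let $\Delta$ be a small disk around $0$. For some $c_e,c_f\neq0$,
\[
\frac1{r_e}=c_et^{-1/2}\Big(1-\frac{\alpha t}2+O(t^2)\Big),\qquad
\frac1{r_f}=c_ft^{-1/2}\Big(1-\frac{\beta t}2+O(t^2)\Big).
\]
Equation \eqref{forced} gives
\[
\zeta=O(t^{3/2}),\qquad
\eta=\frac{m_jc_f}{\dot z_f}\Big(4t^{1/2}+\frac{2\beta}3t^{3/2}+O(t^{5/2})\Big).
\]
The terms of \eqref{variation} containing $\zeta$ are holomorphic. The residues of those containing $\eta$ give the first formula below, and the second follows by exchanging $i$ with $j$ and $z$ with $w$:
\[
m_iD_i=B\Big(\frac{\beta-3\alpha}{\dot w_e},\frac2{z_e}\Big),\qquad
m_jD_j=B\Big(\frac2{w_f},\frac{\alpha-3\beta}{\dot z_f}\Big).
\]
Here $B=2\pi\mathrm i\,m_im_jm_kc_ec_f/(\dot w_e\dot z_f)\neq0$. Dividing by $B$ yields \eqref{D}.
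\end{proof}

\subsection{Dominant varieties for three bodies}
For $n=3$ the space $E$ is a plane. The six linear forms $a_{jk}$ and $a_i$ on it are pairwise independent, and the lines $\{a_{jk}=0\}$ and $\{a_i=0\}$ are orthogonal to each other when $\{i,j,k\}=\{1,2,3\}$.

\begin{proposition}\label{three}
For $n=3$, the variety $\mathcal M_{h,c}$ has no irreducible dominant invariant subvariety of dimension $5$. If $h\neq0$, it has none of dimension $4$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{limit} provides $V$, and $\dim V=5$ in both cases. Let $p=(q,r,v)$ be a generic point of $V$. Since $V$ is dominant, $q$ is generic in $Q$.

\textbf{Step 1.} \emph{Neither $\dot z$ nor $\dot w$ is zero.} Suppose that $\dot z=0$ on $V$. Then $\dot w\neq0$ is orthogonal to $z$, because $J=0$. As $z_i$, $\langle z,w\rangle$, and $\langle z,z\rangle$ are nonzero, all $\dot w_e$ are nonzero and $\dot w$ is parallel to neither $w$ nor $z$. The $s_e(q+tv)$ are therefore linear, with three distinct zeros. Choose $\Delta$ containing the zeros of $e=13$ and $f=23$ but not the third. The solution of \eqref{forced} is
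\[
\zeta=\frac{4m_2r_f}{z_f\dot w_f^2},\qquad\eta=-\frac{4m_2r_fw_f}{3z_f^2\dot w_f^2},
\]
so the $z$-component of $D_1$ is
\[
\frac{2m_2m_3}{z_f\dot w_f^2}\int_{\partial\Delta}\frac{r_f}{r_ew_e}
\Big(\frac1{z_e}-\frac{w_f}{z_fw_e}\Big)dt .
\]
The integrand is holomorphic outside $\Delta$. Its residue at infinity is a nonzero multiple of $\dot w_e/z_e-\dot w_f/z_f\neq0$. This contradicts $D\in T_vN$. The case $\dot w=0$ is symmetric.

\textbf{Step 2.} \emph{$V$ is saturated.} The set $N$ is stable under independent scalings of $\dot z$ and $\dot w$. So it suffices to show that the directions of $\dot z$ and $\dot w$ are constant on $N$. Suppose they are not. Then $\dim N\geq3$ and $\dim L_p\leq2$. Moreover, by Step 1, at most one of the six numbers $\dot z_e,\dot w_e$ vanishes.

We first exclude $v\in\C q$. In that case $L_p=\C q$, and all three edges form one resonance class. The vector in Lemma \ref{translations} is then a nonzero multiple of $F$, so $F\in\C q$. Comparing $F_1$ with $mq_1=m_2q_{12}+m_3q_{13}$ gives $r_{12}^3=r_{13}^3$, which is false for generic $q$.

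Next suppose that two edges, say $e=13$ and $f=23$, are resonant. There are three possibilities in \eqref{resonance}.
\begin{itemize}
\item If $\alpha_e=\beta_e$ and $\alpha_f=\beta_f$, then $mJ=\sum m_im_js_{ij}(\beta_{ij}-\alpha_{ij})=0$ gives $\alpha_{12}=\beta_{12}$. Each $v_{ij}$ is a multiple of $q_{ij}$, and since $q$ is not collinear, $v\in\C q$.
\item If $\alpha_e=\alpha_f$ and $\beta_e=\beta_f$, then $v=(\alpha_ez,\beta_ew)$ and $J=(\beta_e-\alpha_e)I$. Again $v\in\C q$.
\item If $\alpha_e=\beta_f\neq\beta_e=\alpha_f$, then expanding $J$ in terms of $q_e,q_f$ gives
\[
mJ=(\beta_e-\alpha_e)\big(m_1(m_2+m_3)s_e-m_2(m_1+m_3)s_f\big),
\]
which is nonzero for generic $q$.
\end{itemize}
So there is no resonance. By Lemma \ref{translations}, $L_p$ contains at least two of the $\tau_e$, and by \eqref{sumtau} all three. If $\dot z$ and $\dot w$ are independent, this forces $\dim L_p=3$.

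Hence $\dot w=\lambda\dot z$ for some $\lambda\neq0$, no edge is null, and the $\tau_e$ span the plane $\{(a,\lambda a)\mid a\in E\}$. In case (b), $L_p$ also contains $q$, which is not in this plane. In case (a), $K=0$ gives $\langle\dot z,\dot z\rangle=0$, so the direction of $\dot z$ is constant. Both are contradictions. Thus $N=\C\dot z\times\C\dot w$ and $V$ is saturated.

\textbf{Step 3.} Call an ordering $(i,j,k)$ of the bodies \emph{admissible} if $\dot z_{jk}$, $\dot z_j$, $\dot w_{ik}$, $\dot w_i$ are all nonzero. Each of $\dot z,\dot w$ rules out at most two of the six orderings, so an admissible one exists. For any such ordering put $e=ik$, $f=jk$, and define a new configuration $q$ by
\[
w_e=z_f=0,\qquad z_e=m_j\dot z_j,\qquad w_f=m_i\dot w_i .
\]
Then $J(q,v)=m_iz_e\dot w_i-m_jw_f\dot z_j=0$ and Proposition \ref{residue} applies. By Step 2, $D=(\lambda\dot z,\mu\dot w)$ for some $\lambda,\mu$. From \eqref{D},
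\[
\lambda\langle\dot z,w\rangle=2=\mu\langle\dot w,z\rangle,\qquad
2\lambda K=3(\beta-\alpha)=-2\mu K .
\]
Since $J=0$, the first pair of equalities gives $\lambda=\mu\neq0$. The second then gives $K=0$ and $\alpha=\beta$. The latter reads $m_i\dot w_i\dot z_{ik}=m_j\dot z_j\dot w_{jk}$. Substituting $m\dot w_i=(m_j+m_k)\dot w_{ik}-m_j\dot w_{jk}$ and the analogous expression for $m\dot z_j$, we obtain
\begin{equation}\label{equal}
\frac{m_im_k}{m_i+m_k}\dot z_{ik}\dot w_{ik}=\frac{m_jm_k}{m_j+m_k}\dot z_{jk}\dot w_{jk}.
\end{equation}

As $K=0$, the vectors $\dot z$ and $\dot w$ are orthogonal, and admissibility reduces to $\dot z_{jk}\dot z_j\neq0$. So for each $k$, one of $(i,j,k)$ and $(j,i,k)$ is admissible. The quantity in \eqref{equal} therefore has the same value $\theta$ for all three edges. Now $0=2mK=\sum m_im_j\dot z_{ij}\dot w_{ij}=2m\theta$, so all three edges are null. This contradicts Step 1, by which at most two are.
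\end{proof}

\subsection{Dominant hypersurfaces for four or more bodies}

\begin{proposition}\label{many}
For $n\geq4$, the variety $\mathcal M_{h,c}$ has no irreducible dominant invariant subvariety of dimension $4n-7$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{limit}(a) provides $V\subset\{J=K=0\}$ of dimension $4n-7$, and $\dim N\geq2n-4$. A linear subspace of $\{K=0\}$ has dimension at most $n-1<2n-4$. Hence
\begin{equation}\label{oneform}
\text{no two independent linear forms vanish on $N$.}
\end{equation}

Let $v\in N$ be generic and let $e=ik$, $f=jk$. The form $J(\cdot,v)$ is not a combination of $w_e$, $z_f$, and one further difference, nor of $w_e,z_f,z_e,w_f$. Indeed, either would force two of the numbers $\dot z_a,\dot w_a$ to vanish. So on $Q_v\cap\{w_e=z_f=0\}$ no further difference vanishes identically, and $z_e,w_f$ are independent. Proposition \ref{residue} thus applies whenever $\dot w_e\dot z_f\neq0$, with generic values of $(z_e,w_f)$.

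Suppose some edge is null on $N$, say $\dot z_{12}=0$. Then $\dim N=2n-4$, so $V$ is saturated. By \eqref{oneform} we may take $(i,j,k)=(3,1,4)$. This gives $D\in T_vN$ with $D^z_1\neq0$ and $D^z_2=0$, a contradiction.

Suppose two edges $e,f$ are resonant on $V$. For generic $q$, the five forms $\dot z_e,\dot z_f,\dot w_e,\dot w_f,J(q,\cdot)$ are independent, since $\dim E\geq3$. By \eqref{resonance}, the velocities in $V$ over $q$ lie in a linear subspace of dimension $2n-5$ of the hyperplane $J(q,\cdot)=0$. They form a set of the same dimension, so $K$ vanishes on this subspace. But $K$ is nondegenerate on the hyperplane because $I\neq0$. Hence $2n-5\leq n-2$, which is false.

By Lemma \ref{translations}, $L_p$ contains every $\tau_e$. The velocities with $K=0$ and $\dot z,\dot w$ dependent form a set of dimension $n-1<\dim N$. So the $\tau_e$ span $Q_v$, the variety $V$ is saturated, and $N$ has codimension two in $Q$.

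Let $(a,b)\in Q$ satisfy $\langle D^z,b\rangle+\langle D^w,a\rangle=0$ for all $D\in T_vN$. Put $x_e=a_e/\dot z_e$ and $y_e=b_e/\dot w_e$; these do not depend on the orientation of $e$. Insert \eqref{D} and separate the coefficients of $\alpha$ and $\beta$. For all adjacent edges $e,f$ we get
\[
2x_e+x_f=3y_e,\qquad y_e+2y_f=3x_f .
\]
Exchanging $e$ with $f$ and subtracting gives $x_e-x_f=3(y_e-y_f)$ and $y_e-y_f=3(x_e-x_f)$. So all the $x_e$ and $y_e$ are equal, that is, $(a,b)\in\C v$. Then $T_vN$ has codimension at most one, a contradiction.
\end{proof}

\subsection{Varieties that restrict the configuration}

\begin{lemma}\label{nondominant}
An irreducible real invariant variety $W\subset\mathcal M_{h,c}$ that is not dominant has dimension at most $4n-8$.
\end{lemma}

\begin{proof}
Near a generic physical point, the physical points of $W$ form a manifold of dimension $\dim W$ that submerses onto a manifold $\Sigma$ of configurations, with $\dim\Sigma\leq2n-3$. By invariance the velocities are tangent to $\Sigma$, so $\dim W\leq2\dim\Sigma$. Only the case $\dim\Sigma=2n-3$ needs attention.

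The angular momentum is a one-form on the real configuration space whose differential is symplectic. Since $2n-3>n-1$, it cannot vanish identically on an open part of $\Sigma$. So over a generic point of $\Sigma$, the velocities lie in an affine space of dimension $2n-4$, and by conservation of energy on a sphere in it. Thus $\dim W\leq(2n-3)+(2n-5)$.
\end{proof}

\begin{proposition}\label{isosceles}
Let $n=3$ and let $W\subset\mathcal M_{h,c}$ be irreducible, real, invariant, of dimension $4$, and not dominant. Then $c=0$. Moreover, either all configurations in $W$ are collinear, or $m_i=m_j$ and $s_{ik}=s_{jk}$ on $W$ for some ordering $(i,j,k)$.
\end{proposition}

\begin{proof}
Work near a generic physical point, modulo rotations, in the notation of \S\ref{shape}. We have a three-dimensional set of states over a manifold $\Sigma\subset\R^3$ of dimension at most two. The velocities are tangent to $\Sigma$ and have prescribed length. So $\Sigma$ is a surface, $T>0$, and over each point the velocities fill an arc of a circle.

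Let $\mathbf n$ be the unit normal. The normal component of \eqref{reduced} is a polynomial identity in $\dot x$ on this arc, so it holds on the whole circle. Its odd part says that $c=0$ or $\mathbf n$ is parallel to $x$. Its even part says that the second fundamental form is $\varkappa|\dot x|^2$, where
\begin{equation}\label{normal}
2\varkappa T=\partial_{\mathbf n}T-T\,\partial_{\mathbf n}\rho/\rho .
\end{equation}
Being totally umbilic, $\Sigma$ is part of a sphere or a plane, and $\varkappa$ is constant. For a sphere centered at the origin, \eqref{normal} becomes $0=\partial_\rho(\rho T)=h+U/2$. This is impossible, as $U$ is analytic and unbounded on such a sphere minus three points. Hence $c=0$ and $\Sigma$ has a real equation
\[
a\,x\cdot x+b\cdot x+d=0,\qquad b\neq0,\qquad\mathbf n=2ax+b .
\]
Now \eqref{normal} reads
\begin{equation}\label{poles}
\sum_{e=ij}\frac{m_im_j\kappa_e}{2\rho\,r_e^3}\,\mathbf n\cdot(x-\rho\ell_e)
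=-(h+U)\Big(2\varkappa+\frac{\mathbf n\cdot x}{\rho^2}\Big).
\end{equation}
The function $x\cdot x$ is not a square on the complexification of $\Sigma$. So the complex surface $\widetilde\Sigma\subset\C^4$ given by the equation of $\Sigma$ and $\rho^2=x\cdot x$ is irreducible, and \eqref{poles} holds on a finite branched cover of it. Clearing denominators, we see that $\mathbf n\cdot(x-\rho\ell_e)=0$ at each point of $\widetilde\Sigma$ where $\rho\neq0$ and $s_e$ is the only squared length that vanishes.

Take $e$ with $\ell_e$ not parallel to $b$, and $\nu\in\C^3\setminus\{0\}$ with $\nu\cdot\nu=\nu\cdot\ell_e=0$. Since $b$ is real, $b\cdot\nu\neq0$. For every $\rho\neq0$, the point
\begin{equation}\label{curve}
x=\rho\ell_e+\sigma\nu,\qquad\sigma=-\frac{a\rho^2+\rho\,b\cdot\ell_e+d}{b\cdot\nu},
\end{equation}
lies in $\widetilde\Sigma$ and has $s_e=0$ and $\mathbf n\cdot(x-\rho\ell_e)=\sigma\,b\cdot\nu$. So either $\sigma=0$ or another $s_f$ vanishes there. Each alternative determines $\sigma/\rho$. This ratio is therefore constant, and $a=d=0$. Then $\varkappa=\mathbf n\cdot x=0$, and \eqref{poles} reduces to
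\begin{equation}\label{plane}
\sum_{e=ij}m_im_j\kappa_e\,(b\cdot\ell_e)\,r_e^{-3}=0 .
\end{equation}

If all $b\cdot\ell_e$ vanish, $\Sigma$ lies in the collinear plane. If not, at least two are nonzero, and we may choose $e$ as above with $b\cdot\ell_e\neq0$. Then \eqref{curve} is a non-real line on which some other $s_f$ vanishes. The real linear forms $s_e,s_f$ on the three-dimensional space $\{(\rho,x)\mid b\cdot x=0\}$ vanish on this line and on its conjugate. They are thus proportional there, and $s_e/\kappa_e=s_f/\kappa_f$.

For the third edge $e'$ we must have $b\cdot\ell_{e'}=0$. Otherwise \eqref{plane} would make all ratios of distances constant on the surface $\Sigma$. So the plane $b\cdot x=0$ contains the binary collision $x=\ell_{e'}$, where $s_e=s_f\neq0$. Hence $\kappa_e=\kappa_f$, which is the asserted equality of masses, and $s_e=s_f$ on $\Sigma$. In both cases the relation found on $\Sigma$ extends to $W$ by irreducibility.
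\end{proof}

\subsection{The main result}
For three bodies, the {\bfi collinear problem} is the set of states with $c=0$ whose solutions stay collinear. If $m_i=m_j$, the corresponding {\bfi isosceles problem} is the set of states with $c=0$ whose solutions satisfy $r_{ik}=r_{jk}$. Each has dimension $4$ in $M_{h,0}$.

\begin{theorem}\label{main}
Let $n\geq3$, let the masses be positive, and let $h,c\in\R$.
\begin{enumerate}
\item[\textbf{(i)}] $M_{h,c}$ has no invariant semialgebraic subset of dimension $4n-7$.
\item[\textbf{(ii)}] If $n=3$ and $h\neq0$, every invariant subset of $M_{h,c}$ that is not Zariski dense in $\mathcal M_{h,c}$ lies in the union of the collinear problem, the isosceles problems, and an invariant algebraic set of dimension at most $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be an irreducible component of the Zariski closure of an invariant set. It is real and invariant. If $\dim W=4n-7$, then $W$ is dominant by Lemma \ref{nondominant}, which contradicts Proposition \ref{three} or \ref{many}. This proves (i).

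In (ii) we have $\dim W\leq5$, since $\mathcal M_{h,c}$ is irreducible, and hence $\dim W\leq4$. If $\dim W=4$, then $W$ is not dominant by Proposition \ref{three}, and Proposition \ref{isosceles} identifies it.
\end{proof}

\section{Consequences for the dynamics}\label{sec:cons}

An invariant region cut out by algebraic inequalities would give an explicit stability criterion. Hill stability, which occurs when $M_{h,c}$ is disconnected, is a criterion of this kind. The first corollary shows that a connected component cannot be divided any further.

\begin{corollary}
Let $n\geq3$ and let $\Omega$ be a connected component of the part of $M_{h,c}$ where energy and angular momentum have independent differentials. If $S\subset\Omega$ is invariant and semialgebraic, then $S$ or $\Omega\setminus S$ has codimension at least two. Every semialgebraic function on $\Omega$ that is preserved by the flow and by rotations is constant almost everywhere.
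\end{corollary}

\begin{proof}
The boundary of $S$ in $\Omega$ is invariant, semialgebraic, and of dimension less than $4n-6$. By Theorem \ref{main}(i) it has codimension at least two. Its complement in $\Omega$ is then connected, so it lies in $S$ or in $\Omega\setminus S$. For the second statement, apply the first to the sublevel sets of the function.
\end{proof}

The second statement is a form of Bruns' theorem valid on each level separately, including $h=c=0$. For three bodies we also obtain a test for the Zariski density of a single solution.

\begin{corollary}
Consider a solution of the planar three-body problem with $h\neq0$ that belongs to neither the collinear problem nor an isosceles problem. Let $W$ be the Zariski closure of the union of its rotated orbits. If $r_{12}(t)$, $r_{13}(t)$, $r_{23}(t)$ are algebraically independent over $\R$, then $W=\mathcal M_{h,c}$. Otherwise $\dim W\leq3$, so the solution lies on an invariant algebraic curve or surface of the reduced problem.
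\end{corollary}

\begin{proof}
The variety $W$ is irreducible, because it is the closure of an analytic image of a connected manifold. By Theorem \ref{main}(ii), either $W=\mathcal M_{h,c}$ or $\dim W\leq3$. In the first case the three distances satisfy no polynomial relation. In the second they do, since they are constant on the one-dimensional orbits of the rotation group.
\end{proof}

In the same way, when $hc\neq0$, every three-dimensional invariant torus of the reduced planar three-body problem is Zariski dense in its reduced integral manifold. This applies in particular to the tori given by KAM theory.

\end{document}
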